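# A short proof of posterior contraction in sparse Bayesian factor models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pati, Bhattacharya, Pillai and Dunson gave operator norm contraction rates for the posterior of a large covariance matrix in a sparse factor model, under a point mass mixture prior and under a continuous shrinkage prior. We prove their theorem for both priors by a short argument with no test functions or covering numbers. An elementary change of measure shows that a posterior draw agrees with the sample covariance on all small principal submatrices, as the true covariance does. The same inequality, applied conditionally on the active variables, handles dimensions that grow faster than any power of the sample size. The proof needs fewer assumptions and improves the rate by a factor equal to the true number of factors.

## 1. Introduction

When the number of variables $p$ far exceeds the sample size $n$, a covariance matrix can be estimated only if it has some structure. Sparse factor models [14] supply that structure by writing

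$$
y_i=\Lambda\eta_i+e_i,\qquad \eta_i\sim \mathrm N_k(0,I),\quad e_i\sim \mathrm N_p(0,vI),\qquad i=1,\dots,n,
$$

where most entries of the $p\times k$ loadings matrix $\Lambda$ are zero or nearly so. A prior on $(k,\Lambda,v)$ induces a prior on $\Sigma=\Lambda\Lambda^\top+vI$, and one asks how fast the posterior approaches the true covariance in operator norm.

Pati, Bhattacharya, Pillai and Dunson [11] studied this question for a point mass mixture prior and for a shrinkage prior of Dirichlet–Laplace type. For a truth with $k_0$ factors, at most $s$ nonzero loadings per factor and largest eigenvalue of order $c$, their Theorems 5.1–5.3 give the rate $c\,k_0^{3/2}\sqrt{s\log p\log n/n}$. Their proof follows the testing approach of [4, 5]. It builds projection tests, restricts to a sieve, divides the sieve by dimension, support and distance from the truth, and covers each piece by a net. The point mass case is only sketched there.

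Sharper rates have since been obtained for other priors; see [3, 6, 9, 10, 15]. The priors in [3, 10, 15], for instance, make the probability of each model size fall by a power of $p$ per additional variable. The priors of [11] have no such penalty, so those results do not imply theirs.

We give a complete proof for both priors of [11], with $k_0^{1/2}$ in place of $k_0^{3/2}$. The idea is as follows. If $\Sigma$ is drawn from the prior and the data are drawn from $\Sigma$, then the small principal submatrices of $\Sigma$ are very likely to match those of the sample covariance. This event is so likely that it survives when the data come from the truth and $\Sigma$ comes from the posterior. The truth matches the sample covariance too, so it only remains to show that posterior loadings have few significant rows. For $p\le n^6$ this follows at once from the same change of measure. For larger $p$ we repeat the change of measure conditionally on the active variables. That step also avoids a prior mass bound of [11] which fails in very high dimensions (Remark 6.4).

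The ingredients have precedents. The change of measure is a form of Le Cam's inequality [8], which Kleijn [7] developed into remote contiguity and used to turn credible sets into confidence sets. A related transfer appears in [13, Appendix C]. Conditioning on the true support to bound the posterior dimension is the device of Castillo and van der Vaart [1, Section 4] for normal means. Submatrices of the sample covariance underlie the tests in [3, 15]. Beyond textbook facts, we use only the Gaussian singular value bound [2] and the stick-breaking representation [12].

Sections 2–4 contain the notation, assumptions and priors, and Section 5 states the theorem. Section 6 lists three properties of the priors, which are verified in the Appendix. Section 7 gives the change of measure, and Section 8 proves the theorem.

## 2. Preliminaries

We write $\|\cdot\|_2$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $d_{\rm TV}$ for total variation distance. For $S\subset\{1,\dots,p\}$, the matrix $\Lambda_S$ consists of the rows of $\Lambda$ in $S$, and $\Sigma_{SS}$ is the corresponding principal submatrix of $\Sigma$. The $i$th row of $\Lambda$ is $\Lambda_i$. Gamma distributions are written $\mathrm{Ga}(\text{shape},\text{rate})$.

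Dependence on $n$ is suppressed, and all statements are for large $n$. Constants $C$, and those implicit in $\lesssim$, depend only on the constants in Sections 3 and 4 and on the density $g$ introduced there.

The data matrix $Y$ has rows $y_1,\dots,y_n$. Its columns in $S$ form $Y_S$, and $\hat\Sigma=Y^\top Y/n$. Under the parameter $\theta=(k,\Lambda,v)$, the law $P_\theta$ of $Y$ has independent $\mathrm N_p(0,\Sigma)$ rows with $\Sigma=\Lambda\Lambda^\top+vI$. The true law $P_0$ has covariance $\Sigma_0$, and $\mathbb E_0$ is expectation under $P_0$. The prior is $\Pi$ and the posterior is $\Pi(\cdot\mid Y)$.

## 3. Assumptions

**Assumption 3.1.** Let $p\ge2$ and $\Sigma_0=\Lambda_0\Lambda_0^\top+v_0I$, with $\Lambda_0\in\mathbb R^{p\times k_0}$ nonzero. There are sequences $c\lesssim s$ and a constant $\underline v>0$ such that:

- (H1) $\varepsilon_n:=c\sqrt{sk_0\log p\,\log n/n}\to0$.
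- (H2) Every column of $\Lambda_0$ has at most $s$ nonzero entries.
- (H3) $\|\Lambda_0\|_2^2\lesssim c$.
- (H4) $\underline v\le v_0\le c$.

These conditions follow from (A0)–(A4) of [11]. The first part of their (A1) says that $k_0\varepsilon_n\to0$, and their (A2) and (A4) are (H2) and (H4). Their (A3) then gives $\|c^{-1}\Lambda_0^\top\Lambda_0-I\|_2\to0$, so $\Lambda_0\ne0$ and (H3) holds.

Let $T$ be the set of nonzero rows of $\Lambda_0$, let $U=T^c$, and put

$$
d=sk_0,\qquad D=d\log(np),\qquad \delta=n^{-2}.
$$

Then $1\le|T|\le d$, $\|\Sigma_0\|_2\lesssim c$ and $\|\Lambda_0\|_F^2\lesssim d$. Since $\log(np)\lesssim\log p\log n$ and $c\ge\underline v$, (H1) shows that

$$
c^2,\ \ D\ \text{ and }\ cD\ \text{ are all }o(n).\tag{3.1}
$$

## 4. Prior distribution

The priors are those of [11]. The variance $v\sim\mathrm{Ga}(a,b)$ is independent of $(k,\Lambda)$. The number of factors satisfies

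$$
\Pi(k>j)\le e^{-j/C}\quad(j\ge j_0),\qquad \Pi(k=k_0)\ge e^{-Cd\log n}.\tag{4.1}
$$

Given $k$, the $q=pk$ entries $\lambda_e$ of $\Lambda$ follow one of two laws. The *point mass mixture prior* is

$$
\lambda_e\mid\pi\ \overset{\rm iid}{\sim}\ (1-\pi)\delta_0+\pi g,\qquad \pi\sim\mathrm{Beta}(1,\nu),\quad \nu=\kappa k_0p+1,\tag{PL1}
$$

where $\delta_0$ is the unit mass at zero. In [11] the density $g$ has exponential or heavier tails. We take this to mean $g(x)\ge e^{-C(1+|x|)}$ for all $x$, and we need only the weaker bound $g(x)\ge e^{-C(1+x^2)}$.

The *shrinkage prior* is

$$
\lambda_e\mid\tau,\gamma\ \overset{\rm ind}{\sim}\ \mathrm{DE}(\tau\gamma_e),\qquad \tau\sim\mathrm{Ga}(1,\tfrac12),\qquad \gamma\sim\mathrm{Dir}(\alpha/q,\dots,\alpha/q),\tag{PS}
$$

where $\tau$ and $\gamma$ are independent and $\mathrm{DE}(\psi)$ has density $e^{-|x|/\psi}/(2\psi)$. The numbers $a,b,\kappa,\alpha>0$ are arbitrary constants.

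## 5. Main results

**Theorem 5.1.** *Under Assumption 3.1 and the prior of Section 4, with either (PL1) or (PS) on the loadings, there is a constant $M$ such that*

$$
\mathbb E_0\,\Pi\big(\|\Sigma-\Sigma_0\|_2>M\varepsilon_n\mid Y\big)\to0 .
$$

The rate in [11] is $k_0\varepsilon_n$, so Theorem 5.1 contains Theorems 5.1–5.3 of that paper. It does not need their condition $sk_0\gtrsim\log p$, the second part of their (A1), or near orthogonality of the columns of $\Lambda_0$. Their minimax lower bound is a separate result and is not treated here.

## 6. Some properties of the priors

The three lemmas below hold for both priors with a common constant $K\ge1$. They are all that we use about the loadings prior, and their proofs are in the Appendix. The first concerns concentration near the truth.

**Lemma 6.1.** *The set $B_0=\{k=k_0,\ \|\Lambda-\Lambda_0\|_F\le\delta,\ |v-v_0|\le\delta/\sqrt p\}$ has $\Pi(B_0)\ge e^{-KD}$.*

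The other two describe $\Lambda_U$ conditionally on $Z=(k,\Lambda_T)$. Define

$$
R_j=\min\{\|\Lambda_{S^c}\|_F:\ S\supset T,\ |S\setminus T|\le j\},\qquad h(Z)=\Pi(\|\Lambda_U\|_F\le\delta\mid Z).
$$

Thus $R_j$ is the size of what remains of $\Lambda_U$ after its $j$ largest rows are deleted. For a constant $\beta>0$, let

$$
A_j=\Big\{R_j>1/n,\ \text{ and }\ \big|\|\Lambda_i\|_2^2-\|\Lambda_{i'}\|_2^2\big|\le\beta\ \text{ for all }i,i'\in U\Big\}.
$$

**Lemma 6.2.** *For a suitable $\beta$ and every integer $j\ge1$, $\Pi(A_j\mid Z)\le Kn\,e^{-j/K}$.*

**Lemma 6.3.** *If $p>n^6$, then $\Pi\{h(Z)<n^{-Kx}\}\le(np)^{-x}+e^{-n/K}$ for every $x\ge1$.*

**Remark 6.4.** The $\log p$ in the exponent of Lemma 6.1 cannot be removed. Take $k_0=v_0=1$, $p=\lceil\exp(n^{1/10})\rceil$ and $c=s=\lceil\log p\rceil$, and let $\Lambda_0$ have $s$ ones and $p-s$ zeros. The assumptions of [11] hold. Both priors are invariant under row permutations, and the $\binom ps$ permuted copies of $\Sigma_0$ are at Frobenius distance at least $1$ from one another. A Frobenius ball about $\Sigma_0$ of radius below $1/2$ therefore has prior mass at most $\binom ps^{-1}=e^{-(1+o(1))s\log p}$. The lower bound $e^{-Cs\log n}$ in [11, Lemma 9.2] thus fails in this regime. Steps 3 and 4 of Section 8 show that the theorem holds nonetheless.

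## 7. A change of measure

The first lemma applies to any Bayesian model. Let $\mathbb Q$ be the joint law of $(\theta,Y)$ when $\theta\sim\Pi$ and $Y\sim P_\theta$. Let $\mathbb P$ be their joint law when $Y\sim P_0$ and $\theta\sim\Pi(\cdot\mid Y)$.

**Lemma 7.1.** *For every event $A$ concerning $(\theta,Y)$ and every parameter set $B$ with $\Pi(B)>0$,*

$$
\mathbb P(A)\le\sup_{\theta\in B}d_{\rm TV}(P_\theta,P_0)+\frac{\mathbb Q(A)}{\Pi(B)} .
$$

*Proof.* Put $F(Y)=\Pi(\{\theta:(\theta,Y)\in A\}\mid Y)\in[0,1]$. Then $\mathbb P(A)=\mathbb E_0F$, and $\mathbb Q(A)=\int\mathbb E_\theta F\,d\Pi(\theta)$ by the definition of the posterior. Average the inequality $\mathbb E_0F\le d_{\rm TV}(P_\theta,P_0)+\mathbb E_\theta F$ over $\Pi(\cdot\mid B)$. ∎

We combine this with two standard Gaussian estimates.

**Lemma 7.2.** *Let $1\le j\le n$, $w>0$ and $\rho=(\sqrt j+\sqrt{2j\log p+2w})/\sqrt n$. For every $\theta$, the following hold with $P_\theta$-probability at least $1-2e^{-w}-2e^{-n}$:*

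$$
\Big|\sqrt{x^\top\hat\Sigma x\,/\,x^\top\Sigma x}-1\Big|\le\rho\quad\text{for all }x\neq0\text{ with at most }j\text{ nonzero entries},\tag{7.1}
$$

$$
|\operatorname{tr}\hat\Sigma-\operatorname{tr}\Sigma|\le5\|\Sigma\|_F.\tag{7.2}
$$

*Proof.* For $r\le n$, the singular values of an $n\times r$ standard Gaussian matrix all lie within $\sqrt r+u$ of $\sqrt n$ with probability at least $1-2e^{-u^2/2}$ [2, Theorem II.13]. Apply this with $u^2=2j\log p+2w$ to $Y_S\Sigma_{SS}^{-1/2}$, for each of the at most $p^j$ sets $S$ of size $\min(j,p)$. This gives (7.1).

Next, $X=n(\operatorname{tr}\hat\Sigma-\operatorname{tr}\Sigma)$ equals $\sum_{i\le n}\sum_{l\le p}\mu_l(\xi_{il}^2-1)$, where the $\mu_l$ are the eigenvalues of $\Sigma$ and the $\xi_{il}$ are independent standard normals. Since $\log\mathbb Ee^{z(\xi^2-1)}\le2z^2$ for $|z|\le1/4$, we have $\mathbb E\exp\{\pm X/(4\|\Sigma\|_F)\}\le e^{n/8}$. Markov's inequality gives (7.2). ∎

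**Lemma 7.3.** *If all eigenvalues of $\Gamma_0$ are at least $\underline v$ and $\|\Gamma-\Gamma_0\|_F\le\underline v/2$, then*

$$
d_{\rm TV}^2\Big(\bigotimes_{i=1}^n\mathrm N(\mu_i,\Gamma),\ \mathrm N(0,\Gamma_0)^{\otimes n}\Big)\lesssim n\|\Gamma-\Gamma_0\|_F^2+\sum_i\|\mu_i\|_2^2 .
$$

*Proof.* Let $z_l$ be the eigenvalues of $\Gamma_0^{-1/2}(\Gamma-\Gamma_0)\Gamma_0^{-1/2}$. Twice the Kullback–Leibler divergence equals $\sum_i\mu_i^\top\Gamma_0^{-1}\mu_i+n\sum_l\{z_l-\log(1+z_l)\}$. Now use $z-\log(1+z)\le z^2$ for $|z|\le1/2$ and Pinsker's inequality. ∎

## 8. Proof of the main results

Call an event *negligible* if its $\mathbb P$-probability tends to zero. We must show that $\{\|\Sigma-\Sigma_0\|_2>M\varepsilon_n\}$ is negligible.

On $B_0$ we have $\|\Sigma-\Sigma_0\|_F\lesssim\sqrt c\,\delta$, so $d_{\rm TV}(P_\theta,P_0)\lesssim1/n$ by Lemma 7.3. Lemmas 6.1 and 7.1 therefore show that

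$$
\text{every event of }\mathbb Q\text{-probability }O(e^{-2KD})\text{ is negligible.}\tag{8.1}
$$

Fix two sparsity levels,

$$
\ell=\lceil3K^2D\rceil,\qquad m=\lceil21K^3d\log n\rceil .
$$

By Lemma 6.2 and (8.1), $A_\ell$ is negligible.

**Step 1: small submatrices.** Apply Lemma 7.2 with $j=2m$ and $w=2KD$, so that $\rho\lesssim\varepsilon_n/c\to0$. Since $D=o(n)$, (8.1) shows that (7.1) and (7.2) hold for the posterior draw $\Sigma$ outside a negligible event. They also hold for $\Sigma_0$ outside a negligible event, because $Y\sim P_0$ under $\mathbb P$.

Dividing the two versions of (7.1) gives $|x^\top\Sigma x/x^\top\Sigma_0x-1|\le5\rho$ for the same vectors $x$. Thus, outside a negligible event,

$$
\|(\Sigma-\Sigma_0)_{SS}\|_2\le\zeta:=5\rho\|\Sigma_0\|_2\lesssim\varepsilon_n\qquad\text{whenever }|S|\le2m.\tag{8.2}
$$

In particular $\|\Sigma_{SS}\|_2\lesssim c$ for these sets. Taking $S=\{i\}$ gives

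$$
\big|\|\Lambda_i\|_2^2+v-v_0\big|\le\zeta\qquad(i\in U).\tag{8.3}
$$

As $\zeta\to0$, the second condition in the definition of $A_j$ holds on (8.2). So on that event, $A_j$ coincides with $\{R_j>1/n\}$.

**Step 2: reduction to $A_m$.** Suppose that (8.2) holds and $R_m\le1/n$. Choose $S\supset T$ with $|S|\le2m$ and $\|\Lambda_{S^c}\|_F\le1/n$, and write

$$
\Sigma-\Sigma_0=\begin{pmatrix}(\Sigma-\Sigma_0)_{SS}&\Lambda_S\Lambda_{S^c}^\top\\ \Lambda_{S^c}\Lambda_S^\top&\Lambda_{S^c}\Lambda_{S^c}^\top+(v-v_0)I\end{pmatrix}.
$$

The first diagonal block has norm at most $\zeta$. The off-diagonal blocks have norm at most $\|\Sigma_{SS}\|_2^{1/2}/n\lesssim\sqrt c/n$. If $S^c$ is nonempty, (8.3) for any $i\in S^c$ gives $|v-v_0|\le\zeta+n^{-2}$, so the last block has norm at most $\zeta+2n^{-2}$. Hence $\|\Sigma-\Sigma_0\|_2\lesssim\varepsilon_n$.

It remains to show that $A_m$ is negligible. If $p\le n^6$, then $\ell\le m$, so $A_m\subset A_\ell$ and we are done. Assume from now on that $p>n^6$.

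**Step 3: the residual variance.** Outside a negligible event, (8.2) holds and $R_\ell\le1/n$. Then $v\lesssim c$ and every $\|\Lambda_i\|_2^2\lesssim c$, so $\|\Lambda\|_F^2\lesssim(|T|+\ell)c+1=o(n)$ by (3.1).

It follows that $\|\Lambda\|_F^2$ and $\|\Lambda_0\|_F^2$ are at most $n$, and that $\|\Sigma\|_F$ and $\|\Sigma_0\|_F$ are at most $2\sqrt{np}$. Since $\operatorname{tr}\Sigma=pv+\|\Lambda\|_F^2$, the two versions of (7.2) give $p|v-v_0|\le n+20\sqrt{np}\le n\sqrt p$. Define

$$
J=\{|v-v_0|\le n/\sqrt p\},\qquad J_0=\{|v-v_0|\le\delta/\sqrt p\}.
$$

We have shown that $J^c$ is negligible. By Lemma 6.3 with $x=2Kd$ and (8.1), so is $\{h(Z)<n^{-2K^2d}\}$. It therefore suffices to show that

$$
A=A_m\cap J\cap\{h(Z)\ge n^{-2K^2d}\}
$$

is negligible. We compare it with $B=\{\|\Lambda_U\|_F\le\delta\}\cap J_0$.

**Step 4: conditioning on the active variables.** Since $\mathbb E_0\|Y_T\|_F^2\lesssim ncd=o(n^2)$, we may fix $Y_T$ with $\|Y_T\|_F\le n$. Let $\Pi_T=\Pi(\cdot\mid Y_T)$.

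The likelihood of $Y_T$ involves only $(Z,v)$. So under $\Pi_T$, given $Z$, the matrix $\Lambda_U$ keeps its prior conditional law and is independent of $v$. On $J$, the logarithm of the conditional density of $v$ has derivative

$$
\frac{a-1}{v}-b-\frac n2\operatorname{tr}\Sigma_{TT}^{-1}+\frac12\|Y_T\Sigma_{TT}^{-1}\|_F^2=O(n^2),
$$

because the eigenvalues of $\Sigma_{TT}$ are at least $v\ge\underline v/2$. The interval $J$ has length at most $2n^{-2}$, so this density varies on $J$ by a bounded factor. Hence $\Pi_T(J\mid Z)\lesssim n^3\,\Pi_T(J_0\mid Z)$. By Lemma 6.2 and the choice of $m$,

$$
\Pi_T(A\mid Z)\lesssim ne^{-m/K}\cdot n^{2K^2d}h(Z)\cdot n^3\,\Pi_T(J_0\mid Z)\le n^{-1}\,\Pi_T(B\mid Z).
$$

Averaging over $Z$ gives $\Pi_T(A)/\Pi_T(B)\lesssim1/n$.

Now apply Lemma 7.1 with prior $\Pi_T$, data $Y_U$, and the conditional laws of $Y_U$ given $Y_T$. The posterior in this model is $\Pi(\cdot\mid Y)$. Under $P_0$ the rows of $Y_U$ are conditionally independent $\mathrm N(0,v_0I)$. Under $P_\theta$ they are conditionally independent $\mathrm N(\mu_i,\Gamma)$, where

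$$
\mu_i=\Lambda_U\Lambda_T^\top\Sigma_{TT}^{-1}y_{i,T},\qquad
\Gamma=vI+\Lambda_U\big(I-\Lambda_T^\top\Sigma_{TT}^{-1}\Lambda_T\big)\Lambda_U^\top .
$$

The singular value decomposition of $\Lambda_T$ shows that $\|\Lambda_T^\top\Sigma_{TT}^{-1}\|_2\le v^{-1/2}$ and $\|I-\Lambda_T^\top\Sigma_{TT}^{-1}\Lambda_T\|_2\le1$. So for $\theta\in B$ we have $\sum_i\|\mu_i\|_2^2\lesssim\delta^2n^2$ and $\|\Gamma-v_0I\|_F\le\delta+\delta^2$.

By Lemma 7.3, the total variation term in Lemma 7.1 is $O(1/n)$. Thus $\mathbb P(A\mid Y_T)\lesssim1/n$, uniformly over $\|Y_T\|_F\le n$. This proves Theorem 5.1. ∎

## Appendix

We first record two facts about (PS). Fix $k\ge1$ and put $\psi_e=\tau\gamma_e$, so that $\mathbb E(|\lambda_e|\mid\psi)=\psi_e$. The sum of $q$ independent $\mathrm{Ga}(\alpha/q,\frac12)$ variables is $\mathrm{Ga}(\alpha,\frac12)$ and is independent of their proportions, which have the law of $\gamma$. Therefore

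$$
\psi\text{ has density }2^{\alpha-1}\Gamma(\alpha)\Big(\sum_e\psi_e\Big)^{1-\alpha}\text{ with respect to }\mathrm{Ga}(\alpha/q,\tfrac12)^{\otimes q}.\tag{A.1}
$$

Suppose $U\ne\emptyset$. Let $\tau_T$ and $\tau_U$ be the sums of the $\psi_e$ over the rows in $T$ and in $U$, and put $\alpha_U=\alpha|U|/p\le\alpha$. Condition on $(Z,\psi_T)$. By (A.1), $\psi_U/\tau_U$ is Dirichlet with total parameter $\alpha_U$ and is independent of $\tau_U$.

The conditional density of $\tau_U$ is proportional to $x^{\alpha_U-1}(\tau_T+x)^{1-\alpha}e^{-x/2}$. Its ratio to the $\mathrm{Ga}(\alpha+1,\frac12)$ density is a multiple of $x^{\alpha_U-\alpha}(\tau_T+x)^{-\alpha}(1+\tau_T/x)$, which decreases in $x$. Hence

$$
\text{given }(Z,\psi_T),\ \tau_U\text{ is stochastically smaller than }\mathrm{Ga}(\alpha+1,\tfrac12).\tag{A.2}
$$

**Proof of Lemma 6.1.** By (4.1), the event $k=k_0$ has probability at least $e^{-CD}$. So does $|v-v_0|\le\delta/\sqrt p$, since $\underline v\le v_0\lesssim d$. Condition on $k=k_0$, so that $q\le np$. Let $S_0$ be the set of nonzero entries of $\Lambda_0$, and put $r=|S_0|\le d$.

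For (PL1), let $E$ be the event that the support of $\Lambda$ is $S_0$. Its probability is

$$
\mathbb E\{\pi^r(1-\pi)^{q-r}\}=\frac{\nu\,r!}{\prod_{i=0}^r(\nu+q-i)}\ge(\nu+q)^{-r-1}\ge e^{-CD}.
$$

For (PS), let $E$ be the event that $\psi_e\in[1,2]$ for all $e\in S_0$ and $\sum_{e\notin S_0}\psi_e\le\delta/4$. Under the product law in (A.1), each of the first $r$ conditions has probability at least $1/(Cq)$. The last has probability at least $\delta^\alpha/C$, because the sum is stochastically smaller than $\mathrm{Ga}(\alpha,\frac12)$. On $E$ the density in (A.1) is at least $(3d)^{-\alpha}/C$. So again $E$ has probability at least $e^{-CD}$.

Given the support or $\psi$, respectively, the loadings are independent. On $E$, those in $S_0$ have densities at least $e^{-C(1+x^2)}$. The others have total absolute value at most $\delta/2$ with probability at least $1/2$, by Markov's inequality. Requiring also that $|\lambda_e-\lambda_{0e}|\le\delta/(2d)$ on $S_0$ gives $\|\Lambda-\Lambda_0\|_F\le\delta$, with conditional probability at least

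$$
\tfrac12(\delta/d)^r\exp\{-C(r+\|\Lambda_0\|_F^2)\}\ge e^{-CD}.\qquad∎
$$

**Proof of Lemma 6.2.** If $k=0$ or $U=\emptyset$, then $R_j=0$ and there is nothing to prove.

For (PL1), choose $\beta$ so that, when $\lambda\sim g$, the variable $\lambda^2$ falls in any interval of length $2\beta$ with probability at most $e^{-1}$. This is possible because its distribution function is uniformly continuous. Condition on $Z$ and the support of $\Lambda_U$. The event $A_j$ requires at least $j+1$ nonzero rows in $U$. Mark one nonzero entry in each of the first $j$ such rows, and condition on all unmarked entries.

The marked entries are independent with density $g$. Comparison with the $(j+1)$th row shows that $A_j$ confines the square of each to a fixed interval of length $2\beta$. Hence $\Pi(A_j\mid Z)\le e^{-j}$.

For (PS), any $\beta$ will do. By [12], a Dirichlet vector with total parameter $\alpha_U$ has the law of a sum of randomly placed point masses with weights $V_i\prod_{l<i}(1-V_l)$, $i\ge1$, where the $V_i$ are independent $\mathrm{Beta}(1,\alpha_U)$. The expected mass outside its $j$ largest coordinates is therefore at most

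$$
\mathbb E\prod_{i\le j}(1-V_i)\le\Big(\frac{\alpha}{1+\alpha}\Big)^j.
$$

Delete the rows containing the $j$ largest coordinates of $\psi_U$, and bound the Frobenius norm of the rest by the sum of absolute values. With (A.2), this gives $\mathbb E(R_j\mid Z)\le2(\alpha+1)\{\alpha/(1+\alpha)\}^j$. Markov's inequality finishes the proof. ∎

**Proof of Lemma 6.3.** If $k=0$, then $h(Z)=1$, so assume $k\ge1$. For (PS), Markov's inequality and (A.2) give, for every $Z$,

$$
h(Z)\ge\tfrac12\,\Pi(\tau_U\le\delta/2\mid Z)\gtrsim\delta^{\alpha+1}.
$$

So the probability in the lemma is zero once $K$ is large.

For (PL1), we may assume $k\le n$ at a cost of $e^{-n/C}$, by (4.1). Let $r$ be the number of nonzero entries of $\Lambda_T$. Given $Z$, we have $\pi\sim\mathrm{Beta}(r+1,\nu')$ with $\nu'\ge\nu\ge\kappa p$. Hence

$$
h(Z)\ge\mathbb E\{(1-\pi)^{|U|k}\mid Z\}=\prod_{i=0}^r\frac{\nu'+i}{\nu'+i+|U|k}\ge(1+n/\kappa)^{-r-1},
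$$

which is at least $n^{-6x}$ when $r<2x$. Finally, $\mathbb E\pi^j\le j!/\nu^j$. With $j=\lceil2x\rceil$ and $p>n^6$, a union bound gives

$$
\Pi(r\ge j\mid k)\le\binom{|T|k}{j}\frac{j!}{\nu^j}\le\Big(\frac{n^2}{\kappa p}\Big)^j\le(np)^{-x}.\qquad∎
$$

## References

1. Castillo, I. and van der Vaart, A. (2012). Needles and straw in a haystack: Posterior concentration for possibly sparse sequences. *Ann. Statist.* **40** 2069–2101.
2. Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **I** 317–366. North-Holland.
3. Gao, C. and Zhou, H. H. (2015). Rate-optimal posterior contraction for sparse PCA. *Ann. Statist.* **43** 785–818.
4. Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28** 500–531.
5. Giné, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. *Ann. Statist.* **39** 2883–2911.
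6. Han, Q. (2017). Oracle posterior contraction rates under hierarchical priors. arXiv:1704.07513.
7. Kleijn, B. J. K. (2021). Frequentist validity of Bayesian limits. *Ann. Statist.* **49** 182–202. arXiv:1611.08444.
8. Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory*. Springer.
9. Ohn, I. and Kim, Y. (2022). Posterior consistency of factor dimensionality in high-dimensional sparse factor models. *Bayesian Anal.* **17** 491–514.
10. Ohn, I., Lin, L. and Kim, Y. (2024). A Bayesian sparse factor model with adaptive posterior concentration. *Bayesian Anal.* **19** 1277–1301.
11. Pati, D., Bhattacharya, A., Pillai, N. S. and Dunson, D. (2014). Posterior contraction in sparse Bayesian factor models for massive covariance matrices. *Ann. Statist.* **42** 1102–1130.
12. Sethuraman, J. (1994). A constructive definition of Dirichlet priors. *Statist. Sinica* **4** 639–650.
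13. Shenoy, N. and Weinstein, A. (2026). Posterior consistency of Pólya trees for deconvolution under the linear model. arXiv:2606.11406.
14. West, M. (2003). Bayesian factor regression models in the "large $p$, small $n$" paradigm. In *Bayesian Statistics* **7** 733–742. Oxford Univ. Press.
15. Xie, F., Xu, Y., Priebe, C. E. and Cape, J. (2018). Bayesian estimation of sparse spiked covariance matrices in high dimensions. arXiv:1808.07433.
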